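\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Gaussian hypergeometric series modulo $p^3$]{An elementary determination of Gaussian hypergeometric series modulo $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Osburn and Schneider expressed a family of Greene's hypergeometric functions over $\mathbb{F}_p$, modulo $p^3$, in terms of binomial coefficients and harmonic sums. Their argument rests on the Gross--Koblitz formula and on the first two derivatives of the $p$-adic Gamma function. We give a short proof, valid for every odd prime $p$, which needs neither. The relevant Jacobi sums are computed directly from the binomial theorem, Pascal's rule and Wolstenholme's congruence.
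\end{abstract}

\maketitle

\section{Introduction}

Greene's hypergeometric functions over finite fields \cite{greene} are character sums modelled on the classical series ${}_{n+1}F_n$. Their values count points on varieties and give Fourier coefficients of modular forms \cite{AO}, \cite{fop}. A formula for them modulo a power of $p$ therefore leads to supercongruences. Osburn and Schneider \cite{OS} found such a formula modulo $p^3$. It has been applied to a conjecture of Van Hamme \cite{MO} and to a modular form of weight $6$ \cite{OSZ}. Our aim is to prove this formula by elementary means.

We begin with the notation. Let $p$ be an odd prime. Every character of $\mathbb{F}_p^{*}$ is given the value $0$ at $0$, and $\phi$ is the quadratic character. For characters $\chi$ and $\psi$, the Jacobi sum and Greene's binomial coefficient are
$$
J(\chi,\psi):=\sum_{x\in\mathbb{F}_p}\chi(x)\psi(1-x), \qquad \binom{\chi}{\psi}:=\frac{\psi(-1)}{p}J(\chi,\bar\psi).
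$$
The Gaussian hypergeometric function with quadratic upper parameters and trivial lower parameters is
\begin{equation}\label{def}
{}_{n+1}F_n(\lambda):=\frac{p}{p-1}\sum_{\chi}\binom{\phi\chi}{\chi}^{n+1}\chi(\lambda).
\end{equation}

Put $m:=\frac{p-1}{2}$ and $l:=\frac{n+1}{2}$. Write $(x)_j:=x(x+1)\cdots(x+j-1)$, $H_j^{(e)}:=\sum_{i=1}^{j}i^{-e}$ and $H_j:=H_j^{(1)}$. For $0\le j\le m$, set
\begin{alignat*}{2}
a_j&:=\binom{2j}{j}4^{-j}=\frac{(\frac12)_j}{j!}, &\qquad b_j&:=(-1)^j\binom{m+j}{j}\binom{m}{j},\\
h_j&:=H_{m+j}-H_j, & h_j^{(2)}&:=H_{m+j}^{(2)}-H_j^{(2)}.
\end{alignat*}
Then $a_j$ is a $p$-adic unit, and
$$
b_j=\prod_{i=1}^{j}\frac{(i-\frac12)^2-\frac{p^2}{4}}{i^2}\equiv a_j^2 \pmod{p^2}.
$$
For even $n$, the power $b_j^{\,l}$ involves a square root, whose choice is left implicit in \cite{OS}. We take the root in $\mathbb{Z}_p$ that is congruent to $a_j$ modulo $p$, in agreement with the use made of the theorem in \cite[Section 3]{MO}. Thus, for every $n$,
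\begin{equation}\label{ba}
b_j^{\,l}\equiv a_j^{n+1}\pmod{p^2}.
\end{equation}
For an integer $\lambda$ prime to $p$, the four sums of \cite{OS} are
\begin{align*}
X(p,\lambda,n)&:=\phi(\lambda)\sum_{j=0}^{m}b_j^{\,l}\lambda^{-j}\Bigl(1+2(n+1)jh_j+j^2\Bigl(\tfrac{(n+1)^2}{2}h_j^2-\tfrac{n+1}{2}h_j^{(2)}\Bigr)\Bigr),\\
Y(p,\lambda,n)&:=\phi(\lambda)\sum_{j=0}^{m}b_j^{\,l}\lambda^{-jp}\Bigl(1+(n+1)jh_j-\tfrac{n+1}{2}j\bigl(H_{m+j}-H_{m-j}\bigr)\Bigr),\\
Z(p,\lambda,n)&:=\phi(\lambda)\sum_{j=0}^{m}a_j^{n+1}\lambda^{-jp^2},\\
D(p,\lambda)&:=\sum_{j=0}^{m-2}\frac{j!^2\,(j+1)^2}{\prod_{i=0}^{j}(i+\frac12)^2}\,\lambda^{-j-1}=\sum_{j=1}^{m-1}a_j^{-2}\lambda^{-j}.
\end{align*}
We prove the following result, which is Theorem 1.1 of \cite{OS}.

\begin{thm}[Osburn--Schneider]\label{main}
Let $p$ be an odd prime and $\lambda$ an integer prime to $p$. For $n\ge 2$,
$$
-p^n\,{}_{n+1}F_n(\lambda)\equiv(-\phi(-1))^{n+1}\Bigl[p^2X(p,\lambda,n)+pY(p,\lambda,n)+Z(p,\lambda,n)\Bigr]\pmod{p^3},
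$$
while for $n=1$,
$$
-p\,{}_2F_1(\lambda)\equiv p^2\Bigl[X(p,\lambda,1)+D(p,\lambda)\Bigr]+pY(p,\lambda,1)+Z(p,\lambda,1)\pmod{p^3}.
$$
\end{thm}

The only earlier proof known to us is the one in \cite{OS}. It follows the method of Ahlgren and Ono \cite{AO}, as do the related congruences of Kilbourn \cite{kil} and McCarthy \cite{mc}. In that method Jacobi sums are written as Gauss sums, and the Gross--Koblitz formula \cite{GK} turns these into values of the $p$-adic Gamma function $\Gamma_p$. One then expands $\Gamma_p$ to second order, using a result stated for $p\ge7$, and compares its derivatives with harmonic sums. The Gross--Koblitz formula is a substantial input: even Robert's elementary proof \cite{robert} depends on the analysis of Dwork's exponential.

We replace these steps by a finite computation, Proposition \ref{key}. It starts like the classical proof that a Jacobi sum is congruent modulo $p$ to a signed binomial coefficient (see \cite{conrad}), but with the exponent $mp^2$ in place of $m$. This produces a long sum of binomial coefficients. The new observation is that, after multiplication by an explicit unit, this sum agrees term by term modulo $p^3$ with a fixed multiple of a convolution studied by Jensen \cite{jensen} and Gould \cite{gould}. The convolution does not depend on the character, so the trivial character determines the answer.

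Congruences between Jacobi sums and binomial coefficients modulo higher powers of $p$ are themselves well known. The closest results are those of Chowla, Dwork and Evans \cite{CDE}, Young \cite{young}, and Cosgrave and Dilcher \cite{CD}; see also \cite[Appendix D]{tal}. Proposition \ref{key} could likewise be deduced from the Gross--Koblitz formula, and our contribution is its direct proof.

In Section 2 we compute the Jacobi sums modulo $p^3$. In Section 3 we substitute the result into (\ref{def}) and collect powers of $p$, as is done in \cite{OS}.

\section{Preliminaries}

We regard characters as taking values in $\mathbb{Z}_p$. They are then the powers of the Teichm\"uller character $\omega$, which satisfies $\omega^m=\phi$ and
\begin{equation}\label{teich}
\omega(z)\equiv z^{p^{e-1}}\pmod{p^e}\qquad(z\in\mathbb{Z}_p,\ e\ge1).
\end{equation}
We quote two textbook facts. The first \cite[Chapter 8, \S3]{IR} is that
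\begin{equation}\label{norm}
J(\chi,\phi)J(\bar\chi,\phi)=p\qquad\text{if $\chi^2$ is nontrivial.}
\end{equation}
The second is Wolstenholme's theorem \cite[\S7.8]{HW}: for $p\ge5$,
\begin{equation}\label{wol}
H_{p-1}\equiv0\pmod{p^2},\qquad H_{p-1}^{(2)}\equiv0\pmod p.
\end{equation}
For $p\ge5$ and $c\in\mathbb{Z}$, it gives
\begin{equation}\label{block}
\frac{(1+cp)_{p-1}}{(p-1)!}\equiv1+cpH_{p-1}+\frac{c^2p^2}{2}\bigl(H_{p-1}^2-H_{p-1}^{(2)}\bigr)\equiv1\pmod{p^3}.
\end{equation}

The next lemma is due to Jensen \cite{jensen} and Gould \cite{gould}; see also \cite{guo}. In sums over $r+s=d$, both indices are nonnegative integers.

\begin{lem}\label{conv}
For integers $d,j,k\ge0$, the sum
$$
T_d(j,k):=\sum_{r+s=d}\binom{j+rp}{r}\binom{k+sp}{s}
$$
depends on $j$ and $k$ only through $j+k$.
\end{lem}

\begin{proof}
We have $T_0=1$. For $d\ge1$, Pascal's rule gives
\begin{align*}
T_d(j+1,k)&=T_d(j,k)+T_{d-1}(j+p,k),\\
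T_d(j,k+1)&=T_d(j,k)+T_{d-1}(j,k+p).
\end{align*}
The right sides are equal by induction on $d$.
\end{proof}

Now define
$$
U_j:=-J(\omega^{-j},\phi),\qquad t_j:=\frac{jp}{1-p},
$$
and note that $U_0=1$. The following congruence is the main step.

\begin{prop}\label{key}
If $j,k\ge0$ and $j+k=m$, then
$$
(-1)^j\,U_j\,(1+t_j)_j\,(1+t_k)_k\equiv(1+t_m)_m\pmod{p^3}.
$$
\end{prop}

\begin{proof}
The two sides are equal when $j=0$, so it suffices to show that the left side is independent of $j$ modulo $p^3$. For $p=3$ this holds because $U_1=-1$. Let $p\ge5$, and put
$$
M:=mp^2=m+d(p-1),\qquad\text{where } d:=m(p+1).
$$
By (\ref{teich}), $\phi(1-x)\equiv(1-\omega(x))^M\pmod{p^3}$. Expand this by the binomial theorem, multiply by $\omega^{-j}(x)$ and sum over $x\in\mathbb{F}_p^{*}$. Only the exponents congruent to $j$ modulo $p-1$ survive, and they have the parity of $j$. Hence
\begin{equation}\label{lac}
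(-1)^jU_j\equiv(1-p)\sum_{r=0}^{d}\binom{M}{j+r(p-1)}\pmod{p^3}.
\end{equation}

Consider one term of this sum. Put $s:=d-r$, $u:=j+r(p-1)$ and $v:=k+s(p-1)$, so that $u+v=M$. Separating the multiples of $p$ in $(j+rp)!$ gives
$$
u!\binom{j+rp}{r}=\frac{(j+rp)!}{r!}=p^r\,W_r\,(1+rp)_j,\qquad\text{where } W_r:=\prod_{c=0}^{r-1}(1+cp)_{p-1}.
$$
Multiplying by the same identity for $v,k,s$, we obtain
\begin{equation}\label{exact}
\binom{M}{u}\,W_rW_s\,(1+rp)_j\,(1+sp)_k=\frac{M!}{p^d}\binom{j+rp}{r}\binom{k+sp}{s}.
\end{equation}
By (\ref{block}), $W_rW_s\equiv(p-1)!^d\pmod{p^3}$. Next,
$$
rp-t_j=\frac{pu}{p-1},\qquad sp-t_k=\frac{pv}{p-1},
$$
while $u\binom Mu=M\binom{M-1}{u-1}$ and $v\binom Mu=M\binom{M-1}{u}$ are divisible by $p^2$. Both differences therefore vanish modulo $p^3$ when multiplied by $\binom Mu$. Since $(1+x)_j$ and $(1+x)_k$ lie in $\mathbb{Z}[x]$, we may replace $rp$ by $t_j$ and $sp$ by $t_k$ on the left of (\ref{exact}). Dividing by the unit $(p-1)!^d$, we get
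$$
\binom Mu(1+t_j)_j\,(1+t_k)_k\equiv\frac{M!}{p!^d}\binom{j+rp}{r}\binom{k+sp}{s}\pmod{p^3}.
$$
Summing over $r$ and using (\ref{lac}) yields
$$
(-1)^j\,U_j\,(1+t_j)_j\,(1+t_k)_k\equiv(1-p)\frac{M!}{p!^d}\,T_d(j,k)\pmod{p^3}.
$$
By Lemma \ref{conv}, the right side is independent of $j$.
\end{proof}

Harmonic sums appear when the products in Proposition \ref{key} are expanded. Let $E(z):=1+z+\frac{z^2}{2}$. For $y,z\in p\mathbb{Z}_p$,
\begin{equation}\label{exp}
E(y)E(z)\equiv E(y+z),\qquad(1-z)^{-1}\equiv E\bigl(z+\tfrac{z^2}{2}\bigr)\pmod{p^3}.
\end{equation}
For $0\le j\le m$, put
$$
A_j:=h_j-\tfrac12\bigl(H_{m+j}-H_{m-j}\bigr)=\tfrac12\bigl(H_{m+j}+H_{m-j}\bigr)-H_j.
$$
Pairing $\frac1i$ with $\frac1{p-i}$ in $H_{m+j}-H_{m-j}$ shows that $A_j\equiv h_j\pmod p$.

\begin{lem}\label{harm}
If $0\le j\le m$ and $t:=t_j$, then
$$
U_j\equiv a_j\,E\Bigl(tA_j-\tfrac{t^2}{2}h_j^{(2)}\Bigr)\pmod{p^3}.
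$$
\end{lem}

\begin{proof}
The case $j=0$ is trivial. If $p=3$ and $j=1$, the argument of $E$ is $\frac{3}{32}\equiv6\pmod{27}$, and $\frac12E(6)=\frac{25}{2}\equiv-1=U_1\pmod{27}$.

Let $p\ge5$ and $k:=m-j$. We have $t_m=-\frac p2$ and $t_k=-\frac p2-t$, and the last $j$ factors of $(1-\frac p2)_m$ have product $(-1)^j(\frac12)_j$. So Proposition \ref{key} and (\ref{exp}) give
\begin{align*}
U_j&\equiv a_j\prod_{i=1}^{j}\Bigl(1+\frac ti\Bigr)^{-1}\prod_{i=1}^{k}\Bigl(1-\frac{t}{i-p/2}\Bigr)^{-1}\\
&\equiv a_j\,E\Bigl(t(\sigma_1-H_j)+\tfrac{t^2}{2}\bigl(\sigma_2+H_j^{(2)}\bigr)\Bigr)\pmod{p^3},
\end{align*}
where $\sigma_e:=\sum_{i=1}^{k}(i-p/2)^{-e}$. Since $p-1-k=m+j$,
\begin{align*}
\sigma_1&\equiv\frac12\sum_{i=1}^{k}\Bigl(\frac1i-\frac1{p-i}\Bigr)=\frac12\bigl(H_{m-j}+H_{m+j}-H_{p-1}\bigr)\pmod{p^2},\\
\sigma_2&\equiv\sum_{i=1}^{k}\frac1{(p-i)^2}=H_{p-1}^{(2)}-H_{m+j}^{(2)}\pmod p.
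\end{align*}
As $p$ divides $t$, the lemma follows from (\ref{wol}).
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Put $N:=n+1$. The substitution $x=y/(y-1)$ gives
$$
p\binom{\phi\chi}{\chi}=\sum_{x\ne0,1}\phi(x)\,\chi\Bigl(\frac{x}{x-1}\Bigr)=\phi(-1)J(\phi\chi,\phi).
$$
Taking $\chi=\phi\omega^{-j}$ in (\ref{def}), we find
\begin{equation}\label{sum}
-p^n\,{}_{n+1}F_n(\lambda)=(-\phi(-1))^{N}\sum_{j=0}^{p-2}\frac{U_j^N}{1-p}\,\phi(\lambda)\,\omega^{-j}(\lambda).
\end{equation}

Suppose first that $0\le j\le m$, and put $B_j:=\frac{N^2}{2}h_j^2-\frac N2h_j^{(2)}$. By Lemma \ref{harm}, (\ref{exp}) and the congruence $A_j\equiv h_j\pmod p$,
\begin{align*}
\frac{U_j^N}{1-p}&\equiv\frac{a_j^N}{1-p}\bigl(1+Nt_jA_j+t_j^2B_j\bigr)\\
&\equiv a_j^N+p\,a_j^N\bigl(1+NjA_j\bigr)+p^2a_j^N\bigl(1+2Njh_j+j^2B_j\bigr)\pmod{p^3}.
\end{align*}
Multiply by $\phi(\lambda)\omega^{-j}(\lambda)$. By (\ref{teich}), we may replace $\omega(\lambda)$ in the three terms by $\lambda^{p^2}$, $\lambda^p$ and $\lambda$ respectively. By (\ref{ba}), we may replace $a_j^N$ by $b_j^{\,l}$ in the last two. The indices $0\le j\le m$ thus contribute
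$$
Z(p,\lambda,n)+pY(p,\lambda,n)+p^2X(p,\lambda,n)
$$
to the sum in (\ref{sum}), modulo $p^3$.

The remaining indices are $m+j$ with $1\le j\le m-1$. For these, (\ref{norm}) gives $U_{m+j}=p/U_{m-j}$, and Proposition \ref{key} gives
$$
U_{m-j}^2\equiv\binom mj^2\equiv\binom{-1/2}{j}^2=a_j^2\not\equiv0\pmod p.
$$
If $n\ge2$, these terms therefore vanish modulo $p^3$. If $n=1$, then since $\phi\omega^{-m}$ is trivial, they contribute
$$
p^2\sum_{j=1}^{m-1}a_j^{-2}\lambda^{-j}=p^2D(p,\lambda)
$$
modulo $p^3$, and the sign $(-\phi(-1))^N$ is $1$. Both congruences follow.
\end{proof}

\end{document}
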